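\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mm}{/\!/}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Stable Picard groups]{The Stable Picard Groups of the Finite Hopf Subalgebras of the Steenrod Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the stable Picard group of every finite Hopf subalgebra of the mod $p$ Steenrod algebra, for every prime $p$. It is $\Z\oplus\Z$ except for the monogenic subalgebras and one infinite family at each prime. At $p=2$ this family carries higher analogues of the Joker. The proof is a reduction to elementary Hopf subalgebras of rank two. Over an algebraically closed field, it also computes the group for every finite connected graded cocommutative Hopf algebra in characteristic $2$, and for every evenly graded one in odd characteristic.
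\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $p>0$ and $H$ a finite connected graded cocommutative Hopf algebra over $k$. The graded $H$-modules which are invertible in the stable category form a group under $\otimes$, the stable Picard group $\Pic(H)$. The degree shift $\sigma$ and the syzygy functor $\Omega$ give a homomorphism
$$f:\Z\oplus\Z\to\Pic(H),\qquad f(m,l)=[\sigma(m)\Omega^l k].$$
We ask how far $f$ is from an isomorphism when $H$ lies in the mod $p$ Steenrod algebra $\A_p$.

For $p=2$, Adams and Priddy \cite{AP} found in 1976 that
$$\Pic(A(1))=\Z\oplus\Z\oplus\Z/2,$$
the torsion coming from the Joker. Bhattacharya and Ricka \cite{BR} showed that $f$ is an isomorphism for $A(2)$, and Pan and Yan \cite{PY} proved their conjecture that
$$\Pic(A(n))=\Z\oplus\Z\qquad(n\geq2).$$
The $\mathbb C$-motivic and $\mathbb R$-motivic versions of $A(1)$ were treated by Gheorghe, Isaksen and Ricka \cite{GIR} and by Gao and Li \cite{GL}. Our main result extends the theorem of Pan and Yan to all finite Hopf subalgebras and all primes.

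\begin{thm}\label{main}
Let $p$ be a prime and $B\neq\F_p$ a finite Hopf subalgebra of $\A_p$. Then $f:\Z\oplus\Z\to\Pic(B)$ is an isomorphism, with exactly the following exceptions.
\begin{enumerate}
\item $B$ is exterior on one generator. Then $\Pic(B)\cong\Z$.
\item $p$ is odd and $B=\F_p[P^0_t]/(P^0_t)^p$. Then $\Pic(B)\cong\Z\oplus\Z/2$.
\item $p=2$ and $B=X_t$ with $t\geq1$, where
$$X_t^*=\F_2[\xi_t,\xi_{2t}]/(\xi_t^{2^{t+1}},\xi_{2t}^2).$$
Then $\Pic(B)\cong\Z\oplus\Z\oplus\Z/2$. The element of order two is the class of a cyclic module of dimension $2^{t+1}+1$.
\item $p$ is odd and $B=Y_{t,r}$ with $1\leq r\leq t$, where
$$Y_{t,r}^*=\F_p[\xi_t]/(\xi_t^{p^r})\otimes\Lambda(\tau_0,\tau_t).$$
Then $\Pic(B)\cong\Z\oplus\Z\oplus\Z$. The third generator is the class of a module of dimension $2p^r+1$.
\end{enumerate}
\end{thm}

The algebra $A(1)$ is $X_1$ for $p=2$ and $Y_{1,1}$ for $p$ odd. So at odd primes $\Pic(A(1))\cong\Z^3$, and $\Pic(A(n))\cong\Z^2$ for $n\geq2$. The module in (3) is the Joker when $t=1$. For $t>1$ it differs from the iterated doubles of the Joker in \cite{Baker}, which have dimension five. We also show that the $\mathbb C$-motivic $A(n)$ has Picard group $\Z^3$ for $n\geq2$ (Corollary \ref{motivic}), a case raised in \cite[Section 5]{GL}.

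Most of the proof does not involve the Steenrod algebra. Call $H$ \emph{even} if $p=2$ or $H$ is concentrated in even degrees. Call $H$ \emph{admissible} if it is even, or has no nonzero primitive of degree $\equiv2\pmod4$. All finite Hopf subalgebras of $\A_p$ are admissible. For $p=2$ and $s,d\geq1$, let $X_s(d)$ be the dual of
$$k[\alpha,w]/(\alpha^{2^{s+1}},w^2),\qquad \Delta w=w\otimes1+\alpha^{2^s}\otimes\alpha+1\otimes w,$$
where $\alpha$ is primitive of degree $d$. Thus $X_t=X_t(2^t-1)$. Finally, a primitive of maximal degree in an even $H$ determines a point of the variety $\Proj\Ext_H^*(k,k)$. Let $c(H)$ be the number of connected components of the complement of this point.

\begin{thm}[Theorems \ref{torsion} and \ref{rank}]\label{general}
Let $k$ be algebraically closed and $H\neq k$ admissible. Then $\Pic(H)$ is finitely generated. Its torsion subgroup is $\Z/2$ if $H$ is monogenic of dimension greater than $2$, or if $p=2$ and $H\cong X_s(d)$. Otherwise it is zero. If $H$ is even, the rank of $\Pic(H)$ is $1+c(H)$.
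\end{thm}

We do not treat non-admissible $H$, and we prove the rank formula only for even $H$. Neither restriction affects Theorem \ref{main}.

As in \cite{PY}, we identify $\Pic(H)$ with the group $\T(H)$ of endotrivial modules. Theorem \ref{general} is then a graded counterpart of the classification of endotrivial modules over $p$-groups by Carlson and Th\'evenaz \cite{CT2,CT3}. For unipotent group schemes, Carlson and Nakano \cite[Section 4]{CN} showed that $\Omega k$ generates the group under three hypotheses: one on generators, one on connectedness and one on lifting $p$-points. We borrow from \cite{CT1,CN,PY} the passage from a module $M$ to the module $z^{p-1}M$ over a central quotient. The new step is Lemma \ref{blocks}, which controls this module at the points of the quotient that do not lift.

Section \ref{prelim} contains the preliminaries. Section \ref{reduction} proves the reduction to elementary Hopf subalgebras of rank two (Theorem \ref{detect}). The groups are computed in Section \ref{groups}.

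All Hopf algebras other than duals and $\A_p$ are finite, connected, graded and cocommutative. The Koszul sign rule is in force, also in the word ``commute''. Unless stated otherwise, modules are finite and graded, and elements are homogeneous.

\section{Preliminaries}\label{prelim}

From now on $k$ is algebraically closed.

\subsection{Finite connected graded Hopf algebras}

An element $x$ is \emph{odd} if both $p$ and its degree $|x|$ are odd, and \emph{even} otherwise. Put $e(x)=2$ in the first case and $e(x)=p$ in the second.

The following facts can be found in \cite{MM}, \cite[Chapter 12]{Mar} and \cite[Sections 2, 3]{PY}. A Hopf algebra $H$ is free over each Hopf subalgebra. Free, projective and injective $H$-modules coincide. The top degree of $H$ is spanned by one element $\omega_H$, and
\begin{equation}\label{freerank}
\text{a maximal free summand of $M$ has rank }\dim\omega_HM.
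\end{equation}
If $K$ is a normal Hopf subalgebra, then $H\cong K\otimes H\mm K$ as graded vector spaces, and $\omega_H$ is the product of a lift of $\omega_{H\mm K}$ with $\omega_K$.

The adjoint action of $H$ preserves primitives, and $x^{e(x)}$ is primitive if $x$ is. So a nonzero primitive $z$ of maximal degree is central and satisfies $z^{e(z)}=0$. \emph{For $H\neq k$ we fix such a $z$, and write $Z=k[z]/(z^{e(z)})$ for the central Hopf subalgebra that it generates.}

We call $H$ \emph{elementary} if it is commutative and $x^p=0$ for all $x$ in the augmentation ideal $H^+$. By Borel's theorem, $H$ is then a tensor product of algebras $k[y]/(y^{e(y)})$. The number of factors is its \emph{rank}. If $H^*$ is generated by primitives, then $H$ is elementary \cite[Section 4]{MM}.

Let $\Lambda$ denote an exterior Hopf algebra on one odd generator. Let $\Gamma_r=\Gamma_r(d)$ be the dual of $k[\alpha]/(\alpha^{p^r})$, where $\alpha$ is an even primitive of degree $d$. If $\gamma_j$ is dual to $\alpha^j$ and $u_i=\gamma_{p^i}$, then
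$$\Gamma_r=k[u_0,\dots,u_{r-1}]/(u_0^p,\dots,u_{r-1}^p).$$

Admissibility passes to Hopf subalgebras. It is used only through the next lemma.

\begin{lem}\label{degrees}
Let $Q$ be a quotient of an admissible Hopf algebra $H$. If $\xi$ is an even and $\xi'$ an odd nonzero primitive of $Q^*$, then $p|\xi|\neq2|\xi'|$.
\end{lem}
\begin{proof}
Here $p$ is odd and $H$ is not even. A decomposable primitive of $H^*$ lies in the Hopf subalgebra of $p$th powers \cite[Proposition 4.21]{MM}. By iteration, $|\xi|$ is a power of $p$ times the degree of an indecomposable of $H^*$, that is, of a primitive of $H$. Hence $4$ divides $|\xi|$, whereas $2|\xi'|\equiv2\pmod4$.
\end{proof}

\subsection{Detecting free modules}

The results of this subsection are graded forms of the detection theorems in \cite{Wil,Pal,SFB}. We prove the versions that we need.

Write $\Ext_Q$ for $\Ext_Q^*(k,k)$, computed by the cobar complex of $Q^*$, and write $\ov\Delta$ for the reduced coproduct. For a primitive $\xi\in Q^*$, let $x_\xi\in\Ext^2_Q$ be the class of
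$$\xi\otimes\xi\quad(\xi\text{ odd}),\qquad \sum_{0<i<p}\frac1p\binom pi\xi^i\otimes\xi^{p-i}\quad(\xi\text{ even}).$$
For $\Gamma_r$ put $\lambda_i=[\alpha^{p^i}]$ and $x_i=x_{\alpha^{p^i}}$, so that $\lambda_r=x_r=0$. The classes $\lambda_i\lambda_j$ $(i<j<r)$ and $x_i$ $(i<r)$ form a basis of $\Ext^2_{\Gamma_r}$. Their cocycles have the pairwise distinct degrees $(p^i+p^j)d$ and $p^{i+1}d$. Every homogeneous class in $\Ext^2_{\Gamma_r}$ is therefore a scalar multiple of one of them.

\begin{lem}\label{period}
Let $\xi\in Q^*$ be a nonzero primitive with $\xi^p=0$, and let $Q_\xi$ be the Hopf kernel of $Q\to k[\xi]^*$. Suppose that $N$ is free over $Q_\xi$ but not over $Q$. Then $\Ext_Q^1(k,N)\neq0$, and
$$x_\xi:\Ext^s_Q(k,N)\to\Ext_Q^{s+2}(k,N)$$
is bijective for $s\geq1$. In particular $x_\xi$ is not nilpotent.
\end{lem}
\begin{proof}
The first claim holds because $N$ is not injective. Put $L=k[\xi]^*\cong k[y]/(y^{e(\xi)})$. By change of rings, $\Ext_Q(k,N)=\Ext_L(k,N^{Q_\xi})$, and $x_\xi$ acts as the periodicity class of $L$.
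\end{proof}

\begin{lem}\label{nilp}
Let $D=\Gamma_r^*$ be a Hopf subalgebra of $Q^*$. Suppose that $w\in Q^*$, and that $\ov\Delta w$ lies in $D\otimes D$ and represents a nonzero class of $\Ext^2_{\Gamma_r}$. Then $x=x_{r-1}$ has nilpotent image in $\Ext_Q$.
\end{lem}
\begin{proof}
We may replace $Q^*$ by the even Hopf subalgebra generated by $\alpha$ and $w$. The kernel $I$ of $\Ext_{\Gamma_r}\to\Ext_Q$ contains some $x_i$ or $\lambda_i\lambda_j$. It is closed under the algebraic Steenrod operations \cite{May}; see \cite[Section 1]{SFB} for their action on $\Ext_{\Gamma_r}$. The operation $\mathcal P^0$ (or $Sq^0$) raises all indices by one. Hence $I$ contains $x$, or else $\lambda_i\lambda_{r-1}$ for some $i<r-1$.

In the second case, for $p$ odd, the Cartan formula gives, up to sign,
$$\beta\mathcal P^0(\lambda_i\lambda_{r-1})=\lambda_{i+1}x,\quad \mathcal P^n(\lambda_lx^n)=\lambda_{l+1}x^{pn},\quad \beta\mathcal P^n(\lambda_{r-1}x^n)=x^{pn+1}.$$
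So a power of $x$ lies in $I$. For $p=2$, use $x=\lambda_{r-1}^2$ and $Sq^n(\lambda_l\lambda_{r-1}^n)=\lambda_{l+1}\lambda_{r-1}^{2n}$.
\end{proof}

\begin{prop}\label{free}
Let $Q$ be a quotient of an admissible Hopf algebra. Suppose that a $Q$-module $N$ is not free, but is free over every proper Hopf subalgebra. Then $Q$ is isomorphic to some $\Gamma_r$ or to $\Lambda$.

Consequently, over any quotient of an admissible Hopf algebra, freeness is detected on the Hopf subalgebras of these two kinds.
\end{prop}
\begin{proof}
Lemma \ref{period} applies to every nonzero primitive $\xi\in Q^*$ with $\xi^p=0$. Comparing the lowest degrees of $\Ext^1_Q(k,N)$ and $\Ext^3_Q(k,N)$ shows that $e(\xi)|\xi|$ is independent of $\xi$. By Lemma \ref{degrees}, all such $\xi$ have the same degree.

Suppose that two of them, $\xi$ and $\xi'$, are linearly independent. The determinant of $x_{a\xi+b\xi'}:\Ext_Q^1(k,N)\to\Ext_Q^3(k,N)$ is a form of positive degree in $(a,b)$. It has a nontrivial zero, which contradicts Lemma \ref{period}.

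So the $p$th power map on the primitives of $Q^*$ has a one-dimensional kernel. The primitives are therefore spanned by $\alpha,\alpha^p,\dots$ for a single $\alpha$. The Hopf subalgebra $D=k[\alpha]$ is dual to $\Gamma_r$ or $\Lambda$.

If $D\neq Q^*$, choose $w\in Q^*\setminus D$ of least degree. Then $\ov\Delta w\in D\otimes D$ is a cocycle. It is not a coboundary over $D$, since all primitives lie in $D$. If $\alpha$ is odd, it follows that $x_\alpha$ vanishes in $\Ext_Q$. If $\alpha$ is even, $x_{r-1}$ is nilpotent in $\Ext_Q$ by Lemma \ref{nilp}. Both contradict Lemma \ref{period}.

For the last statement, pass to a minimal Hopf subalgebra over which a given module is not free.
\end{proof}

\begin{cor}\label{gammafree}
A $\Gamma_r$-module which is free over each $k[u_i]/(u_i^p)$ is free.
\end{cor}
\begin{proof}
Give the algebra $\Gamma_r$ the coproduct in which all $u_i$ are primitive. Then $p$th powers vanish in the augmentation ideal of the dual, so there is no Hopf subalgebra $\Gamma_s$ with $s>1$. The $u_i$ have distinct degrees, so those with $s=1$ are the $k[u_i]/(u_i^p)$. Apply Proposition \ref{free}.
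\end{proof}

\subsection{Endotrivial modules}

A module $M$ is \emph{endotrivial} if $M^*\otimes M\cong k\oplus(\text{free})$. Equivalently, the evaluation $M^*\otimes M\to k$ has free kernel. These are exactly the stably invertible modules, so their stable classes form a group $\T(H)=\Pic(H)$. For $H\neq k$, an endotrivial module has exactly one non-free indecomposable summand \cite[Section 2.2]{PY}. Its dimension modulo $\dim H$ depends only on its class, and
\begin{equation}\label{square}
(\dim M)^2\equiv1\pmod{\dim H}.
\end{equation}
We say that $M$ is \emph{trivial on} a Hopf subalgebra $K$ if $M|_K\cong k\oplus(\text{free})$, with $k$ in degree $0$. Syzygies $\Omega^nM$ are taken without free summands.

\begin{lem}\label{mono}
Suppose that $H=k[u]/(u^n)$ is monogenic, with $n\geq2$. Then every indecomposable endotrivial module is a shift of $k$ or $\Omega k$. The group $\T(H)$ is $\Z$ if $n=2$, and $\Z\oplus\Z/2$ otherwise.
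\end{lem}
\begin{proof}
Such a module is cyclic, of dimension $m<n$. If $H=Z$, then $n$ is prime, and \eqref{square} gives $m=1$ or $m=n-1$. Otherwise the module splits over $Z$ into $n/e(z)\geq2$ cyclic modules, possibly zero, whose dimensions differ by at most one. Exactly one of them is neither zero nor free. This again forces $m=1$ or $m=n-1$. Finally $\Omega^2k=\sigma(n|u|)k$ with $n|u|$ even, and $\Omega k$ is a shift of $k$ only for $n=2$.
\end{proof}

\begin{prop}\label{dade}
If $E$ is elementary of rank at least two, then $f:\Z\oplus\Z\to\T(E)$ is an isomorphism.
\end{prop}
\begin{proof}
The map is injective because $\dim\Omega^lk>1$ for $l\neq0$. Suppose that $E$ is even. Dade's theorem \cite{Dade}, in the form \cite[Lemma 3.3]{CN}, says that every ungraded endotrivial module over an abelian unipotent finite group scheme is $\Omega^lk\oplus(\text{free})$ for some $l$. The graded statement follows from \eqref{freerank}.

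Suppose that $E$ is not even. An odd element $v$ of least degree is primitive, and so is any element of $E^*$ of the same degree. Hence the Hopf subalgebra $\Lambda=k[v]/(v^2)$ is a retract of $E$, and $E=Q\otimes\Lambda$ as Hopf algebras, with $Q\neq k$. Let $M$ be indecomposable and endotrivial.

We first give $M$ a second grading, using the rigidity argument of \cite[Theorem 3.5]{CN}. For $g\in k^\times$, let $M_g$ be $M$ with the action of $v$ multiplied by $g$. The rank of $\omega_E$ on $M_g\otimes M^*$ takes its largest possible value $((\dim M)^2-1)/\dim E$ at $g=1$, and hence on a nonempty open set. For $g$ in this set, $M_g$ is isomorphic to a shift of $M$, and so to $M$. The $g$ with $M_g\cong M$ form a subgroup, which must be all of $k^\times$.

Consider the linear algebraic group of pairs $(g,\phi)$, where $\phi$ is a graded $Q$-linear automorphism of $M$ and $\phi v=gv\phi$. It maps onto $k^\times$, and hence so does a maximal torus. Thus it has a cocharacter lifting $g\mapsto g^m$ for some $m>0$. The weight spaces $M^j$ are $Q$-submodules, and $vM^j\subset M^{j+m}$. As $M$ is indecomposable, we can renumber them so that $m=1$.

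Now $M$ is a bounded complex of $Q$-modules with differential $v$. Its cohomology is one-dimensional, since $M|_\Lambda$ is endotrivial. Exactly one term is not free, since $M|_Q$ is endotrivial. Free $E$-modules are acyclic complexes with free terms. So $\Omega^{\pm1}$ moves the cohomology by $\pm1$ and fixes the position of the non-free term. After replacing $M$ by some $\Omega^lM$ and renumbering, both are in position $0$.

If the first nonzero term were in a negative position, it would be $Q$-free and $v$ would be injective on it. If the last were in a positive position, it would be $Q$-free and $v$ would map onto it. In either case $\omega_QvM\neq0$, so $M$ would have a free summand. Hence $M=M^0$, which is one-dimensional.
\end{proof}

\subsection{The mod $p$ Steenrod algebra}\label{steenrod}

The dual of $\A_2$ is $\F_2[\xi_1,\xi_2,\dots]$, with $|\xi_t|=2^t-1$. For $p$ odd, the dual of $\A_p$ is $\F_p[\xi_1,\xi_2,\dots]\otimes\Lambda(\tau_0,\tau_1,\dots)$, with $|\xi_t|=2p^t-2$ and $|\tau_n|=2p^n-1$. With $\xi_0=1$, the coproduct is
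\begin{equation}\label{milnor}
\Delta\xi_n=\sum_{i=0}^n\xi_{n-i}^{p^i}\otimes\xi_i,\qquad \Delta\tau_n=\tau_n\otimes1+\sum_{i=0}^n\xi_{n-i}^{p^i}\otimes\tau_i.
\end{equation}
By Adams and Margolis \cite{AM}, the dual of a finite Hopf subalgebra $B$ is obtained by killing powers $\xi_t^{p^{h(t)}}$ and some of the $\tau_n$.

The primitives of $B$ are thus spanned by some of the elements $P^0_t$, dual to $\xi_t$, and, for $p$ odd, some of the $Q_n$, dual to $\tau_n$. They have distinct degrees, and each satisfies $y^{e(y)}=0$. They commute, except that $[P^0_t,Q_0]=\pm Q_t$ for $p$ odd. Since $4$ divides $2p^t-2$ for $p$ odd, $B$ is admissible.

\section{Reduction to Hopf subalgebras}\label{reduction}

In this section $H\neq k$ is admissible. Let $\E$ be the set of elementary Hopf subalgebras of $H$ which have rank two and contain $Z$. For a module $M$ which is trivial on $Z$, put
$$\ov M=z^{e(z)-1}M.$$
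This is a module over $H\mm Z$. The first lemma is the reduction used in \cite{CT1,CN,PY}.

\begin{lem}\label{bar}
Let $Z\subset K\subset H$ and let $M$ be trivial on $Z$. Then $M$ is trivial on $K$ if and only if $\ov M$ is free over $K\mm Z$.
\end{lem}
\begin{proof}
We have $\dim\ov M=(\dim M-1)/\dim Z$ and $\omega_KM=\omega_{K\mm Z}\ov M$. By \eqref{freerank}, both conditions say that $\dim\omega_KM=(\dim M-1)/\dim K$. The one-dimensional complement of the free part lies in degree $0$, as one sees on $Z$.
\end{proof}

A module over $R=k[y]/(y^p)$ is a sum of cyclic modules. Call the non-free ones its \emph{short blocks}. The \emph{top} and \emph{bottom} of a block are its highest and lowest degrees.

\begin{lem}\label{blocks}
Suppose that $z$ is even, that $K\mm Z=\Gamma_r$, and that $x_{r-1}$ has nilpotent image in $\Ext_K$. Put $y=u_{r-1}$, $q=|y|$ and $\delta=|z|-q$, and assume $\delta>0$. Let $M$ be a $K$-module which is trivial on $Z$. Then the short blocks of $\ov M$ over $R=k[y]/(y^p)$ have pairwise distinct tops. These tops are among the numbers
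\begin{equation}\label{tops}
(p-1)q-mp\delta,\qquad (p-1)q-(mp+1)\delta\qquad(m\geq0),
\end{equation}
and the bottoms are among the numbers
\begin{equation}\label{bottoms}
q-mp\delta,\qquad (p-1)q-(mp+1)\delta\qquad(m\geq0).
\end{equation}
\end{lem}
\begin{proof}
Let $C=\Gamma_r\otimes_Rk$, so that $\Ext_{\Gamma_r}(C,-)=\Ext_R(k,-)$. The class $x_{r-1}\otimes1_C$ lies in $\Ext^2_{\Gamma_r}(C,C)=\Ext^2_R(k,k)\otimes C$. For degree reasons it is a multiple of the class induced from the periodicity class of $R$. The multiple is nonzero, since $x_{r-1}$ restricts nontrivially to $R$. Composition with $x_{r-1}\otimes1_C$ therefore maps $\Ext^a_{\Gamma_r}(C,-)$ onto $\Ext^{a+2}_{\Gamma_r}(C,-)$.

Consider the Cartan--Eilenberg spectral sequence
$$E_2^{a,b}=\Ext_R^a(k,\Ext_Z^b(k,M))\Longrightarrow\Ext_K^{a+b}(C,M).$$
Its edge map on the row $b=0$ is inflation, followed by the map induced by $M^Z\subset M$. As $x_{r-1}\otimes1_C$ becomes nilpotent over $K$, the edge map is zero for large $a$. So for large $a$, all of $E_2^{a,0}$ is killed by differentials from the groups $E_2^{a-b-1,b}$ with $b\geq1$.

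For $b\geq1$, the module $\Ext_Z^b(k,M)=\Ext_Z^b(k,k)$ is one-dimensional. There is also an exact sequence $0\to\ov M\to M^Z\to k\to0$. For large $a$ we obtain, in each internal degree,
\begin{equation}\label{bound}
\dim\Ext^a_R(k,\ov M)\leq\sum_{b\geq0}\dim\bigl(\Ext_R^{a-b-1}(k,k)\otimes\Ext_Z^b(k,k)\bigr).
\end{equation}

Grade $\Ext$ by the amount by which maps raise degree. For $\epsilon\in\{0,1\}$, the groups $\Ext_R^{2m+\epsilon}(k,k)$ and $\Ext_Z^{2m+\epsilon}(k,k)$ lie in degrees $-(mp+\epsilon)q$ and $-(mp+\epsilon)(q+\delta)$. A short block with top $\tau$ and bottom $\beta$ contributes one class of degree $\tau-npq$ to $\Ext_R^{2n}$, and one class of degree $\beta-(np+1)q$ to $\Ext_R^{2n+1}$.

Take $a=2n$ in \eqref{bound}. The terms $b=2m$ and $b=2m+1$ give the two values of $\tau$ in \eqref{tops}. All the values in \eqref{tops} are distinct, so each occurs at most once. Taking $a=2n+1$ gives \eqref{bottoms} in the same way.
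\end{proof}

The lemma bounds the degrees of the short blocks from above. Applied to $M^*$, it also bounds them from below. This leads to the following description of minimal counterexamples.

\begin{prop}\label{minimal}
Let $M$ be an endotrivial $H$-module which is trivial on $Z$ and on every $E\in\E$, but not on $H$. Then $p=2$, and there is a Hopf subalgebra $K\supset Z$ such that
$$\dim M\equiv1+\tfrac12\dim K\pmod{\dim K},$$
and either $\dim K=4$ or $K\cong X_s(d)$ for some $s$ and $d$.
\end{prop}
\begin{proof}
Let $K\supset Z$ be minimal such that $M$ is not trivial on $K$. Replace $M$ by the non-free indecomposable summand of $M|_K$. By Lemma \ref{bar} and Proposition \ref{free}, $K\mm Z$ is $\Gamma_r(d)$ or $\Lambda$.

Put $D=(K\mm Z)^*=k[\alpha]$, and choose $w\in K^*$ of degree $|z|$ with $w(z)=1$. Then $\alpha$ and $w$ generate $K^*$, and $K^*$ agrees with $D$ below degree $|z|$. So $\ov\Delta w\in D\otimes D$ represents a class $\theta\in\Ext^2_{K\mm Z}$.

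\emph{Case 1: $\theta=0$.} We can choose $w$ primitive, so $K$ is elementary. The preimage in $K$ of $\Gamma_1$, or of $\Lambda$, belongs to $\E$, and $M$ is trivial on it. By Proposition \ref{dade}, $M$ is trivial on $K$, a contradiction.

\emph{Case 2: $\theta\neq0$, and $K\mm Z$ is $\Gamma_1$ or $\Lambda$.} Every primitive of $K^*$ vanishes on $z$. Thus $z$ is decomposable and $K$ is monogenic. By Lemma \ref{mono}, $M$ is a shift of $\Omega k$. Since $M$ is trivial on $Z$, we get $\dim Z=2$. But $z$ is even, because $\theta\neq0$. Hence $p=2$, $\dim K=4$ and $\dim M=3$.

\emph{Case 3: $\theta\neq0$, and $K\mm Z=\Gamma_r(d)$ with $r\geq2$.} Again $z$ is even. Let $\pi:K^*\to Z^*$ be the projection. Then $(1\otimes\pi)\Delta(w^p)=w^p\otimes1$, so $w^p\in D$. Thus $(\ov\Delta w)^p$ is a coboundary over $D$. In other words, raising the indices of $\theta$ by one gives zero. After rescaling $w$, there are two possibilities:
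$$\text{(a)}\ \ \theta=\lambda_i\lambda_{r-1}\ \ (i<r-1),\qquad\qquad\text{(b)}\ \ \theta=x_{r-1}.$$
By Lemma \ref{nilp}, Lemma \ref{blocks} applies, with $q=p^{r-1}d$. We have $\delta=p^id$ in (a) and $\delta=(p-1)q$ in (b).

Since $M$ is indecomposable and nonzero in degree $0$, it lies in degrees divisible by $d$. Sorting degrees modulo $q$ gives a decomposition of $R$-modules
$$\ov M=\bigoplus_{\rho\in d\Z/q\Z}\ov M_\rho$$
with $p^{r-1}$ summands. By minimality of $K$, the module $\ov M$ is free over $\Gamma_{r-1}$. This algebra has one basis element in each degree $0,d,\dots,q-d$. Hence all the $\ov M_\rho$ have the same dimension $\nu$, and $\dim M=1+p^r\nu$.

We claim that each $\ov M_\rho$ has at most one short block. Put $c=(p-1)(q+\delta)$. Dualizing multiplication by $z^{p-1}$ gives $\ov{M^*}\cong\sigma(c)(\ov M)^*$, and the antipode of $\Gamma_r$ sends $y$ to $-y$. So the reflection $j\mapsto c-j$ matches the tops of $\ov M$ with the bottoms of $\ov{M^*}$. By \eqref{bottoms} for $M^*$, every top of a short block of $\ov M$ is also among the numbers
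\begin{equation}\label{lower}
(p-2)q+(p-1)\delta+mp\delta,\qquad(m+1)p\delta\qquad(m\geq0).
\end{equation}

In (a), $p\delta$ divides $q$. By \eqref{tops}, short blocks occur only for $\rho\equiv0$ or $\rho\equiv-\delta\pmod{p\delta}$. For $\rho\equiv-\delta$, \eqref{tops} and \eqref{lower} place the tops in the interval
$$[\,(p-2)q+(p-1)\delta,\ (p-1)q-\delta\,],$$
whose length is $q-p\delta<q$. The tops in $\ov M_\rho$ are distinct and congruent modulo $q$, so there is at most one. The same holds for $M^*$. Since $c\equiv-\delta\pmod{p\delta}$, the reflection then gives the claim for $\rho\equiv0$.

In (b), every top lies between $(p^2-p-1)q$ and $(p-1)q$. This range is empty for $p$ odd, and is one point for $p=2$. So the whole of $\ov M$ has at most one short block. The claim is proved.

The module $\ov M$ is free over $\Gamma_{r-1}$ but not over $\Gamma_r$. By Corollary \ref{gammafree}, it has a short block. The claim now shows that $p\nmid\nu$. Therefore \emph{every} $\ov M_\rho$ has a short block. This excludes (b). In (a) it means that every multiple of $d$ is congruent to $0$ or $-\delta$ modulo $p^{i+1}d$. Hence $p=2$, $i=0$, and $\nu$ is odd.

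Put $s=r-1$. After adding an element of $D$ to $w$, we have $\ov\Delta w=\alpha^{2^s}\otimes\alpha$. The element $w^2\in D$ has degree $(2^{s+1}+2)d$, so it is zero. Thus $K\cong X_s(d)$. Finally $\dim K=2^{r+1}$ and $\dim M=1+2^r\nu$.
\end{proof}

The last exception does occur. Let $X=X_s(d)$, and let $F\subset X$ be dual to $X^*/(\alpha^{2^s})$. Then $F$ is a normal elementary Hopf subalgebra, and $X=F\oplus Fy$, where $y$ is dual to $\alpha^{2^s}$.

\begin{lem}\label{joker}
The subspace $F^+y$ is a left ideal of $X$. The module
$$J=\sigma(-2^sd)(X/F^+y)$$
has dimension $2^{s+1}+1$ and is endotrivial. It is trivial on $F$, but not on $X$.
\end{lem}
\begin{proof}
The only monomial of degree $2^{s+1}d$ in $X^*$ is $\alpha^{2^s-1}w$. So $y^2$ is a multiple of $\omega_F$, and $F^+y^2=0$. By normality,
$$XF^+y=F^+Xy=F^+y+F^+y^2=F^+y.$$
Over $F$, the module $J$ is the sum of a free module on the class of $1$ and a copy of $k$ on the class of $y$. It is not trivial on $X$, because $1<\dim J<\dim X$.

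The kernel of the evaluation $J^*\otimes J\to k$ is free over $F$. The class $x_s$ is nilpotent in $\Ext_X$ by Lemma \ref{nilp}. By Lemma \ref{period}, the kernel is free over $X$.
\end{proof}

\begin{thm}\label{detect}
Let $H\neq k$ be admissible and not monogenic. Then $\E$ is nonempty, and
$$\Res:\T(H)\longrightarrow\prod_{E\in\E}\T(E)$$
is injective, unless $p=2$ and $H\cong X_s(d)$. In that case the kernel has order two and is generated by $[J]$.
\end{thm}
\begin{proof}
Let $g\geq2$ be the minimal number of algebra generators of $H$. A shift of $\Omega^2k$ is trivial on $Z$. It is not trivial on $H$, since it has no free summand and has dimension $1+(g-1)\dim H$. If $\E$ were empty, this dimension would contradict Proposition \ref{minimal}.

Let $[M]$ be a nonzero element of the kernel. By Proposition \ref{minimal}, $p=2$. The members of $\E$ have dimension $4$, so $\dim M\equiv1\pmod4$. This excludes $\dim K=4$. Hence $K\cong X_s(d)$, and $\dim M=1+2^{s+1}\nu$ with $\nu$ odd. Since $s\geq1$, the number
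$$(\dim M)^2-1=2^{s+2}\nu(1+2^s\nu)$$
is an odd multiple of $\dim K=2^{s+2}$. By \eqref{square} it is divisible by $\dim H$, which is a power of $2$. Thus $H=K$.

For $H=X_s(d)$, the tensor product of two nontrivial modules in the kernel has dimension $\equiv1\pmod{\dim H}$, so it is trivial. The kernel therefore has order at most two. Each $E\in\E$ is the preimage of $\Gamma_1\subset\Gamma_{s+1}=H\mm Z$, and so lies in $F$. By Lemma \ref{joker}, $[J]$ is a nonzero element of the kernel.
\end{proof}

\section{Endotrivial groups}\label{groups}

For an endotrivial module $M$ and $E\in\E$, Proposition \ref{dade} gives $[M|_E]=[\sigma(m)\Omega^nk]$. We call $n_E(M)=n$ the \emph{type} of $M$ on $E$. If all types of $M$ vanish, restriction to $Z$ shows that $m$ is independent of $E$. A shift of $M$ then lies in $\ker\Res$.

\subsection{The general case}

Let $\T_0$ be the kernel of $\T(H)\to\T(Z)$. The semicontinuity arguments below follow \cite{CT1} and \cite[Section 4]{CN}.

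\begin{thm}\label{torsion}
Let $H\neq k$ be admissible. Then $\T(H)$ is finitely generated. Its torsion subgroup is $\Z/2$ if $H$ is monogenic of dimension greater than $2$, or if $p=2$ and $H\cong X_s(d)$. Otherwise it is zero.
\end{thm}
\begin{proof}
By Lemma \ref{mono}, we may assume that $H$ is not monogenic. The groups $\T(E)$ with $E\in\E$ are torsion-free, so Theorem \ref{detect} gives the torsion subgroup.

Each $E\in\E$ is determined by the line spanned by a generator $y_E$ of $E\mm Z$. This identifies $\E$ with a subset of the disjoint union of the projective spaces of the homogeneous parts of $H\mm Z$. In the induced Zariski topology, $\E$ is noetherian, so it has finitely many connected components.

Let $[M]\in\T_0$. By Lemma \ref{bar}, $n_E(M)=0$ if and only if $y_E^{e(y_E)-1}$ has rank at least $\dim\ov M/e(y_E)$ on $\ov M$. This is an open condition on $E$. Tensoring $M$ with shifted syzygies of $k$ shows that every level set of $E\mapsto n_E(M)$ is open. The types thus define a homomorphism $\T_0\to\Z^{\pi_0\E}$. Its kernel is finite by Theorem \ref{detect}. Since $\T(Z)$ is finitely generated, so is $\T(H)$.
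\end{proof}

Suppose now that $H$ is even. Then $H$ is the group algebra of an infinitesimal group scheme. Let $\Pi$ be the variety $\Proj\Ext_H$, formed with respect to the cohomological degree. Fix $r$ at least the height of the group scheme. We use the following results of Suslin, Friedlander and Bendel \cite[Sections 5--7]{SFB}, in which gradings are ignored.
\begin{itemize}
\item $\Pi$ is homeomorphic to the space of nontrivial Hopf algebra maps $\varphi:\Gamma_r\to H$, modulo rescaling of $\alpha$.
\item The support of a module $N$ is the set of $\varphi$ for which $N$ is not free over $k[y]/(y^p)$, where $y$ acts as $y_\varphi=\varphi(u_{r-1})$. It is empty if and only if $N$ is free. It is connected if $N$ is indecomposable.
\item For $0\neq\eta\in\Ext_H^{2n}$, the kernel of $\eta:\Omega^{2n}k\to k$ has the zero locus of $\eta$ as its support.
\end{itemize}
The maps with image $Z$ form a single point $[Z]$, and $c(H)$ is the number of connected components of $\Pi\setminus\{[Z]\}$.

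\begin{thm}\label{rank}
If $H\neq k$ is even, then $\T(H)$ has rank $1+c(H)$.
\end{thm}
\begin{proof}
If $H$ is monogenic, then $\Pi$ is a point and Lemma \ref{mono} applies. Assume that it is not. The image of $\T(H)$ in $\T(Z)$ has rank one, so we must show that $\T_0$ has rank $c(H)$.

For $\varphi\neq[Z]$, let $E_\varphi$ be the ungraded Hopf subalgebra generated by $Z$ and the image of $\varphi$. It is a quotient of $Z\otimes\Gamma_r$ which is larger than $Z$, so it is elementary of rank at least two. By Dade's theorem, an endotrivial module $M$ restricts to it as $\Omega^{n}k\oplus(\text{free})$ for a unique $n=n_\varphi(M)$.

The composite $\Gamma_r\to E_\varphi\mm Z$ is a power of the Frobenius map $\Gamma_r\to\Gamma_{j}$, with $j\geq1$, followed by an isomorphism. So $E_\varphi\mm Z$ is free over $k[y_\varphi]/(y_\varphi^p)$. By \eqref{freerank}, $E_\varphi$ is free over $k[z,y_\varphi]/(z^p,y_\varphi^p)$. Restricting to this algebra, we see for $[M]\in\T_0$ that $n_\varphi(M)=0$ if and only if $\ov M$ is free over $k[y_\varphi]/(y_\varphi^p)$. This is an open condition on $\varphi$. As before, it follows that $\varphi\mapsto n_\varphi(M)$ is locally constant. We obtain a homomorphism $\T_0\to\Z^{c(H)}$. Every $E\in\E$ is some $E_\varphi$, because $\Proj\Ext_E$ has more than one point. So the kernel is finite by Theorem \ref{detect}.

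To see that the image has finite index, we use Carlson's construction \cite{Car}. Since $\Ext_Z$ is finite over $\Ext_H$ \cite{Wil}, some homogeneous $\eta\in\Ext_H^{2n}$ with $n>0$ does not vanish at $[Z]$. It gives an exact sequence
$$0\to L\to\sigma(m)\Omega^{2n}k\to k\to0.$$
Fix a component $\Pi_1$ of $\Pi\setminus\{[Z]\}$. Indecomposable graded modules remain indecomposable when the grading is forgotten \cite{GG}. Hence $L=L_1\oplus L'$ as graded modules, where the support of $L_1$ lies in $\Pi_1$ and that of $L'$ lies in the other components. Put $M=(\sigma(m)\Omega^{2n}k)/L'$. It is an extension of $k$ by $L_1$, so it is trivial on $Z$.

For $\varphi\neq[Z]$, the image of $\Proj\Ext_{E_\varphi}$ in $\Pi$ is irreducible. Apart from $[Z]$, it therefore lies in the component of $\varphi$. If $\varphi\in\Pi_1$, then $L'$ is free over $E_\varphi$, and $M$ restricts stably to $\Omega^{2n}k$. Otherwise $L_1$ is free over $E_\varphi$, and $M$ restricts stably to $k$. The kernel of $M^*\otimes M\to k$ thus has empty support, so $M$ is endotrivial. Its type is $2n$ on $\Pi_1$ and $0$ on the other components.
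\end{proof}

\subsection{Hopf subalgebras of the Steenrod algebra}

\begin{lem}\label{graph}
Let $H$ be admissible and not monogenic. Suppose that its primitives have a basis $y_1,\dots,y_m,z$ in distinct degrees, with $y_i^{e(y_i)}=0$. Form the graph with vertices $y_1,\dots,y_m$ in which commuting elements are joined. If this graph is connected or empty, then $f$ is injective and
$$\T(H)=f(\Z\oplus\Z)\oplus\ker\Res.$$
\end{lem}
\begin{proof}
It suffices to show that $n_E(M)$ is independent of $E\in\E$. By Proposition \ref{dade}, two members of $\E$ give the same type if they lie in a common elementary Hopf subalgebra. If $m=0$, then $H^*$ is generated by one primitive, so $H$ itself is elementary.

Let $m>0$, and let $E_i\in\E$ be generated by $y_i$ and $z$. If $y_i$ and $y_j$ commute, then $E_i$ and $E_j$ generate an elementary Hopf subalgebra. So all the $E_i$ give the same type. Any other $E\in\E$ has only the multiples of $z$ as primitives, so $E^+$ starts in degree $|z|$. The adjoint action of $E^+$ then kills $y_1$, because there are no primitives above degree $|z|$. Thus $E$ and $E_1$ commute, and they too generate an elementary Hopf subalgebra.
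\end{proof}

Next let $p$ be odd and $Y=k\otimes Y_{t,r}$. Its primitives are spanned by $Q_0$, $P^0_t$ and $z=Q_t$. It is the semidirect product of the exterior algebra on $V=\langle Q_0,Q_t\rangle$ with $\Gamma_r=\Gamma_r(2p^t-2)$. In the adjoint action, $\gamma_1Q_0=\pm Q_t$, and all other $\gamma_jQ_0$ and $\gamma_jQ_t$ with $j>0$ are zero.

Let $S^jV$ be the ordinary symmetric power, formed without signs, with its diagonal $\Gamma_r$-action. Put
$$W=S^{p^r-1}V\oplus S^{p^r}V.$$
Let $V$ act by multiplication on the first summand and by zero on the second. This makes $W$ a $Y$-module of dimension $2p^r+1$.

\begin{prop}\label{Y}
The module $W$ is endotrivial, and $\T(Y)$ is free abelian on the classes of $\sigma(1)k$, $\Omega k$ and $W$.
\end{prop}
\begin{proof}
Put $n=p^r$. The element $\gamma_{n-1}z$ sends the monomial $Q_0^{n-1}\in S^{n-1}V$ to $\pm Q_t^n\neq0$. The element $Q_0$ acts on $W$ with rank $n$. By \eqref{freerank}, $W$ is the sum of a free module and a one-dimensional module, both over $\Gamma_r\otimes Z$ and over $k[Q_0]/(Q_0^2)$. Every Hopf subalgebra $\Lambda$ of $Y$ is generated by $Q_0$ or $z$. Every even Hopf subalgebra annihilates the ideal $(\tau_0,\tau_t)$, so it lies in $\Gamma_r$. By Proposition \ref{free}, the evaluation of $W$ has free kernel, and $W$ is endotrivial.

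As $z$ is odd, every member of $\E$ has a second primitive. So $\E$ consists of $E_1$, generated by $Q_0$ and $z$, and $E_2$, generated by $P_t^0$ and $z$. By Theorem \ref{detect}, the two types define a homomorphism $(n_1,n_2):\T(Y)\to\Z^2$ whose kernel consists of the shifts of $k$.

Over $E_1$, the module $\Omega^lk$ has dimension $2|l|+1$, and $z\Omega^lk$ has dimension $|l|$ and lies in degrees of one parity. The module $W$ has no free $E_1$-summand, so its types are $(\pm n,0)$. The types of $\Omega k$ are $(1,1)$. It remains to show that $n_2(M)=0$ implies $n\mid n_1(M)$.

If $n_2(M)=0$, Proposition \ref{dade} shows that a shift of $M$ is trivial on $\Gamma_r\otimes Z$. Thus $zM$ is free over $\Gamma_r$, and so are its even and odd parts. The difference $\chi$ of their dimensions is therefore divisible by $n$. On the other hand, free $E_1$-summands of $M$ contribute $0$ to $\chi$. Hence $\chi=\pm n_1(M)$.
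\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Formula \eqref{milnor} shows that $X_t$ and $Y_{t,r}$ are Hopf subalgebras of $\A_p$. Let $k$ be the algebraic closure of $\F_p$, and put $H=k\otimes B$. By \eqref{freerank}, a $B$-module is free, trivial or endotrivial if and only if its extension to $k$ is. So $\Pic(B)\to\T(H)$ is injective. All the generators found below are defined over $\F_p$, so it suffices to compute $\T(H)$.

If $B$ is monogenic, its generator is primitive. Section \ref{steenrod} and Lemma \ref{mono} then give cases (1) and (2). Assume that $B$ is not monogenic.

Let $p=2$. All primitives commute, so Lemma \ref{graph} applies. By Theorem \ref{detect}, $f$ is an isomorphism unless $H\cong X_s(d)$, and in that case there is a further summand $\Z/2$ generated by $[J]$. Suppose that $H\cong X_s(d)$. The degrees of the two primitives give $d=2^t-1$ and $(2^s+1)d=2^b-1$ for some $t<b$. Then $t$ divides $b$, and
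$$2^s+1=1+2^t+\dots+2^{b-t}.$$
Hence $s=t$ and $b=2t$. The generator $\alpha$ is a multiple of $\xi_t$, so $h(t)=t+1$. Comparing dimensions gives $h(2t)=1$. Thus $B=X_t$.

Let $p$ be odd. If the graph of Lemma \ref{graph} is connected or empty, then $f$ is an isomorphism by Theorem \ref{detect}. Suppose that it is disconnected. Then $Q_0$ and some $P_t^0$ are vertices. No $Q_n$ with $n\geq1$ is a vertex, since it would be joined to all the others. For each vertex $P^0_t$, the element $Q_t=\pm[P_t^0,Q_0]$ lies in $B$, so it is a multiple of $z$. Hence the primitives of $B$ are spanned by $Q_0$, $P_t^0$ and $Q_t$ for a single $t$. Put $r=h(t)$. In $B^*\otimes B^*$ we have $0=\ov\Delta\xi_{2t}=\xi_t^{p^t}\otimes\xi_t$, so $r\leq t$. Thus $B=Y_{t,r}$, and Proposition \ref{Y} gives case (4).
\end{proof}

We end with the $\mathbb C$-motivic algebra $A_{\mathbb C}(n)$ at the prime $2$. It is a bigraded Hopf algebra over $\F_2[\tau]$, and its Picard group is defined in \cite[Section 2]{GIR}.

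\begin{cor}\label{motivic}
For $n\geq2$, the two degree shifts and $\Omega$ define an isomorphism
$$\Z\oplus\Z\oplus\Z\to\Pic(A_{\mathbb C}(n)).$$
\end{cor}
\begin{proof}
Put $H=A_{\mathbb C}(n)/\tau$. By \cite[Section 3]{GIR}, reduction modulo $\tau$ embeds $\Pic(A_{\mathbb C}(n))$ in the Picard group of bigraded $H$-modules, compatibly with shifts and $\Omega$. It suffices to prove the statement for the latter group. We have
$$H^*=\F_2[\tau_0,\dots,\tau_n,\xi_1,\dots,\xi_n]/(\tau_i^2,\ \xi_i^{2^{n+1-i}}),$$
with coproduct \eqref{milnor} and topological degrees $|\tau_i|=2^{i+1}-1$, $|\xi_i|=2^{i+1}-2$.

Forget the weight. The primitives $Q_i$ and $P_i^0$ have distinct degrees, and $z=Q_n$. The only terms of the reduced coproducts in \eqref{milnor} which are linear in each factor are the terms $\xi_i\otimes\tau_0$. So these primitives have square zero, and their only nonzero commutators are $[P^0_i,Q_0]=Q_i$. Since $n\geq2$, the element $Q_1$ is a vertex of the graph, and it is joined to all the others. Also $k\otimes H$ is not an $X_s(d)$, because it has more than two independent primitives.

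By Lemma \ref{graph}, Theorem \ref{detect} and \eqref{freerank}, every bigraded endotrivial $H$-module has a syzygy which is stably one-dimensional. Such a module is a bigraded shift of $\F_2$. The three generators are independent because $f$ is injective.
\end{proof}

\end{document}
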